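# Counterexamples to Talata's conjecture on finite packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Talata conjectured that every finite packing of translates of a convex body has a member whose number of neighbours is at most half the translative kissing number. We disprove this for the Euclidean ball: there are 1080 congruent balls in $\mathbb R^4$, each touching at least 13 others, although the kissing number is 24. We also give a convex body that is a counterexample in dimension 3, the smallest possible dimension. Related layer constructions improve the lower bounds for the average kissing number in dimensions 3 and 23.

## 1. Introduction

Let $X$ be a finite-dimensional normed space. A *packing* is a set $P\subset X$ whose distinct points have distance at least 1. Two points are *neighbours* if their distance is exactly 1, so that the balls of radius $1/2$ around them touch. We use three invariants.

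- $H(X)$, the kissing or Hadwiger number, is the largest possible number of neighbours of one point.
- $H_L(X)$ is the same maximum for lattice packings.
- $\delta(X)$ is the largest $k$ for which there is a nonempty **finite** packing in which every point has at least $k$ neighbours.

### Previous results

Talata determined $\delta$ for planar bodies and three-dimensional cylinders [T1]. In [T2] he proved $\delta(X)\ge H_L(X)/2$ and made the following conjecture, which holds in dimension 2. See Swanepoel's survey [Sw, §4.2].

> **Conjecture (Talata).** For every $X$, $\ \delta(X)\le H(X)/2$.

For Euclidean 3-space, Wegner showed $\delta(\mathbb E^3)\ge6$ (see [Sw]) and Kertész [K] showed $\delta(\mathbb E^3)\le8$.

In dimension 4, Musin proved $H(\mathbb E^4)=24$ [M1], so the conjecture predicts $\delta(\mathbb E^4)=12$. To my knowledge, the lattice value 12 was the best lower bound, and no counterexample was known in any normed space. The one-sided kissing number [M2] gives $\delta(\mathbb E^4)\le18$.

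### New results

**Theorem 1.** *There is a packing of 1080 congruent balls in $\mathbb E^4$ in which every ball touches at least 13 others. Hence*
$$\delta(\mathbb E^4)\ge 13>12=H(\mathbb E^4)/2 .$$

**Theorem 2.** *There is a three-dimensional normed space $X$ with $\delta(X)\ge7$ and $H(X)\le13$. Hence the smallest dimension in which Talata's conjecture fails is 3.*

A secondary result concerns the *average kissing number* $\kappa_d$. This is the supremum of the average number of tangent balls, over finite packings of balls of arbitrary radii in $\mathbb E^d$. The best previous lower bounds, as tabulated by Bockhaus and Glazyrin in October 2026 [BG], include

- $\kappa_3\ge7656/607=12.6128\ldots$, due to Eppstein, Kuperberg and Ziegler [EKZ];
- $\kappa_{23}\ge93150$, from a lattice packing.

**Theorem 3.** *We have*
$$\kappa_3\ \ge\ \frac{5226+2664\sqrt2}{413+212\sqrt2}=12.6168\ldots\qquad\text{and}\qquad \kappa_{23}\ \ge\ 93679 .$$

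### The method

At a vertex of the convex hull of a finite packing, the contact vectors lie in an open half-space. If they belong to an antipodal kissing configuration, there are at most $H(X)/2$ of them. A counterexample must therefore break antipodality at every vertex of its convex hull.

Szöllősi [Sz] found a new non-antipodal kissing configuration in $\mathbb R^5$ by fixing a basis, forming a finite *cloud* of vectors with prescribed inner products against it, and selecting a compatible subset. As Cohn and Rajagopal explain [CR], the result replaces one layer of the root system $D_5$ by the mirror image of the opposite layer.

We carry the idea of breaking antipodality over to whole packings. In Theorem 1, a candidate set resembling a cloud has one point for each facet of the 600-cell. A compatible fifth of it gives every outer ball its thirteenth neighbour. Theorem 2 and the bound for $\kappa_3$ use mirrored layers. All the constructions can be checked by hand.

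## 2. Proof of Theorem 1

Let $\varphi=(1+\sqrt5)/2$. Then
$$\varphi^2=\varphi+1,\quad \varphi^3=2\varphi+1,\quad \varphi^4=3\varphi+2,\quad \varphi^5=5\varphi+3,\quad \varphi^{-2}=2-\varphi .$$

Identify $\mathbb R^4$ with the quaternions. Let $V$ be the binary icosahedral group, whose 120 elements are the vertices of a regular 600-cell inscribed in the unit sphere. We use these standard facts [C; CS, Ch. 8].

- The 600-cell has 720 edges, and its facets are regular tetrahedra.
- Distinct vertices have inner product $\varphi/2$ if they are adjacent, and at most $1/2$ otherwise. The edge length is $1/\varphi$.
- The 12 vertices adjacent to a given vertex form an icosahedron. In particular, every edge lies in five triangles.

We regard edges and facets as sets of vertices. For $S\subset V$, write $\sigma_S=\sum_{x\in S}x$.

### 2.1. Choosing the facets

Fix a facet $T_0$ and put $\mathcal T=\{gT_0:g\in V\}$.

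**Lemma 4.** *The family $\mathcal T$ has 120 members. Every edge lies in exactly one of them, and every vertex lies in exactly four.*

*Proof.* There are $120\cdot6=720$ pairs $(g,e)$ with $g\in V$ and $e$ an edge of $T_0$. We claim that $(g,e)\mapsto ge$ is injective.

Otherwise some $h\in V\setminus\{1\}$ maps an edge $\{x,y\}$ of $T_0$ to an edge of $T_0$. Every quaternion $z$ satisfies $\langle hz,z\rangle=(\operatorname{Re}h)|z|^2$. Since $x$ and $hx$ are distinct vertices of $T_0$, taking $z=x$ gives $\operatorname{Re}h=\varphi/2$.

Taking $z=x-y$ now shows that two oriented edges of $T_0$ make an angle with cosine $\varphi/2$. In a regular tetrahedron these cosines are $0,\pm\frac12,\pm1$, a contradiction.

So the map is a bijection onto the 720 edges. Each vertex lies on 12 edges, and a facet containing it uses three of them. Hence it lies in four members of $\mathcal T$. ∎

### 2.2. The packing

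Take the following four families of points.

| Point | Index | Number | Squared length |
|---|---|---|---|
| $A_x=\varphi x$ | $x\in V$ | 120 | $\varphi^2$ |
| $B_x=\varphi^2x$ | $x\in V$ | 120 | $\varphi^4$ |
| $C_T=\varphi^{-1}\sigma_T$ | $T\in\mathcal T$ | 120 | $2\varphi^2$ |
| $D_e=\varphi\,\sigma_e$ | $e$ an edge | 720 | $\varphi^2(2+\varphi)$ |

The lengths follow from $|\sigma_e|^2=2+\varphi$ and $|\sigma_T|^2=4+6\varphi=2\varphi^4$.

The point $C_T$ is the vector having inner product $\varphi^3/2$ with each member of the basis $T$. The 600 facets give the candidate set, and $\mathcal T$ selects from it.

Let $x$ be a vertex, $e\ne f$ edges, and $T$ a facet. Expanding the sums and using $\langle y,z\rangle\le\varphi/2$ for distinct vertices gives
$$\begin{aligned}
\langle x,\sigma_e\rangle&\le1+\varphi/2, &&\text{with equality iff } x\in e;\\
\langle x,\sigma_T\rangle&\le1+3\varphi/2=\varphi^4/2, &&\text{with equality iff } x\in T;\\
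\langle\sigma_e,\sigma_T\rangle&\le\varphi^4, &&\text{with equality iff } e\subset T;\\
\langle\sigma_e,\sigma_f\rangle&\le1+3\varphi/2, &&\text{with equality iff } e,f \text{ lie in a common triangle.}
\end{aligned}$$

Also $C_{gT_0}=gC_{T_0}$. Hence, for distinct $g,h\in V$,
$$|C_{gT_0}-C_{hT_0}|^2=2\varphi^2|g-h|^2\ge2 .$$

These inequalities bound the distance for all ten types of pairs.

| Pair | Lower bound for squared distance | Distance is 1 exactly when |
|---|---|---|
| $A_x,A_y$ | $\varphi^2(2-\varphi)=1$ | $x,y$ are adjacent |
| $A_x,B_y$ | $(\varphi^2-\varphi)^2=1$ | $x=y$ |
| $A_x,C_T$ | $3\varphi^2-\varphi^4=1$ | $x\in T$ |
| $A_x,D_e$ | $\varphi^2$ | never |
| $B_x,B_y$ | $\varphi^2$ | never |
| $B_x,C_T$ | $\varphi^4+2\varphi^2-\varphi^5=1$ | $x\in T$ |
| $B_x,D_e$ | $\varphi^4+(\varphi^2-\varphi^3)(2+\varphi)=1$ | $x\in e$ |
| $C_T,C_{T'}$ | $2$ | never |
| $C_T,D_e$ | $4\varphi^2+\varphi^3-2\varphi^4=1$ | $e\subset T$ |
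| $D_e,D_f$ | $\varphi^2(2-\varphi)=1$ | $e,f$ lie in a common triangle |

So the 1080 points are distinct and form a packing. The last column and Lemma 4 give the numbers of neighbours.

| Point | of type $A$ | of type $B$ | of type $C$ | of type $D$ | Total |
|---|---|---|---|---|---|
| $A_x$ | 12 | 1 | 4 | 0 | **17** |
| $B_x$ | 1 | 0 | 4 | 12 | **17** |
| $C_T$ | 4 | 4 | 0 | 6 | **14** |
| $D_e$ | 0 | 2 | 1 | 10 | **13** |

Every point has at least 13 neighbours, which proves Theorem 1. ∎

## 3. Proof of Theorem 2

### 3.1. The norm

Let $Z$ be the vertex set of a regular icosahedron with edge length 1, centred at the origin. Its circumradius $r$ satisfies
$$r^2=(5+\sqrt5)/8=0.9045\ldots$$
The inner products between vertices are $\pm r^2$ and $\pm c$, where $c=r^2-\frac12=r^2/\sqrt5$. Adjacent vertices have inner product $c$.

Let $X$ be $\mathbb R^3$ with the norm
$$\|x\|=\max\Big\{|x|,\ \max_{z\in Z}\frac{\langle x,z\rangle}{r^2}\Big\}.$$
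Its unit ball is the Euclidean unit ball with twelve small caps cut off. The norm is invariant under the full icosahedral group, and
$$|x|\le\|x\|\le|x|/r. \tag{1}$$

For adjacent $u,v\in Z$ we have
$$\|u\|=\|u-v\|=1. \tag{2}$$
The equality $\|u\|=1$ is immediate. For the other, $|u-v|=1$, and $\langle u-v,z\rangle$ equals $\pm\frac12$ if $z\in\{\pm u,\pm v\}$ and is at most $2c$ otherwise. Both $\frac12$ and $2c$ are less than $r^2$.

### 3.2. The kissing number is at most 13

Let $x,y$ satisfy $\|x\|=\|y\|=1$ and $\|x-y\|\ge1$. By (1), the numbers $s=|x|$ and $t=|y|$ lie in $[r,1]$, and $|x-y|\ge r$. The Euclidean angle $\theta$ between $x$ and $y$ therefore satisfies
$$\cos\theta\le\frac{s^2+t^2-r^2}{2st}.$$

The derivative of the right side with respect to $s$ has the sign of $s^2-t^2+r^2$, which is at least $2r^2-1>0$. The same holds for $t$. Hence
$$\cos\theta\le1-r^2/2<0.548<\cos56^\circ .$$

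Musin and Tarasov [MT, Theorem 1] proved that the largest possible minimum angle among 14 points of $S^2$ is approximately $55.67057^\circ$. Thus $H(X)\le13$.

### 3.3. A packing with minimum degree at least 7

Let $P$ consist of the points
$$2u,\qquad u+v,\qquad u+v+w,\qquad 2u+v,$$
where $(u,v,w)$ runs over the ordered faces of the icosahedron. There are $12+30+20+60=122$ such points.

They form the second and third shells of Mackay's icosahedral cluster [Ma], with the twelve outer corners removed. That cluster consists of twenty lattice sectors, and adjacent sectors are mirror images across their common layer.

To check distances we use a standard folding argument.

**Lemma 5.** *Let $G$ be a finite reflection group preserving a norm, and let $F$ be a closed chamber. Let $x,y\in F$ and $g\in G$.*

1. *We have $\|x-gy\|\ge\|x-y\|$.*
2. *If $gx\ne x$, then $\|x-gx\|\ge\|x-sx\|$ for some reflection $s$ in a wall of $F$ with $sx\ne x$.*

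*Proof.* If $z\notin F$, then $z$ lies strictly beyond some wall of $F$. Let $s$ be the reflection in that wall. Comparing components normal to the wall shows that $x-sz$ lies on the segment from $x-z$ to $s(x-z)$. Hence $\|x-sz\|\le\|x-z\|$.

Replacing $z$ by $sz$ strictly decreases its Euclidean distance to a fixed interior point of $F$. Repeating this step therefore leads to the unique point of $Gz$ in $F$. Starting from $gy$ proves the first claim. Starting from $gx$ and stopping one step early proves the second. ∎

Fix an ordered face $(u,v,w)$, and let $uvw'$ be the other face on the edge $uv$. The cone spanned by $u$, $u+v$ and $u+v+w$ is a chamber of the icosahedral group. It contains the four listed representatives of the orbits in $P$.

Up to sign, their six differences are
$$u,\quad v,\quad w,\quad u-v,\quad u-w,\quad u-v-w .$$
The first five have norm 1 by (2). The last has norm greater than 1, because $|u-v-w|^2=3r^2-2c=r^2+1$.

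The three wall reflections move each representative by an integer multiple of $u-v$, $v-w$ or $w-w'$, respectively. Each of these vectors has Euclidean length at least 1. By (1) and Lemma 5, $P$ is a packing in $X$.

By (2), the points have at least the following neighbours.

| Point | Neighbours | Number |
|---|---|---|
| $2u$ | $u+z$ and $2u+z$, for the five $z$ adjacent to $u$ | 10 |
| $u+v$ | $2u,\ 2v,\ 2u+v,\ u+2v$, and $u+z,\ v+z,\ u+v+z$ for $z\in\{w,w'\}$ | 10 |
| $u+v+w$ | $y+z$ and $2y+z$, for distinct $y,z\in\{u,v,w\}$ | 9 |
| $2u+v$ | $2u,\ u+v,\ u+2v$, and $2u+z,\ u+v+z$ for $z\in\{w,w'\}$ | 7 |

Thus $\delta(X)\ge7>13/2\ge H(X)/2$. ∎

## 4. Proof of Theorem 3

### 4.1. Dimension 23

Let $\Lambda$ be the Leech lattice, with minimal squared length 4, and fix a minimal vector $v$. Exactly 93150 minimal vectors have inner product 0 with $v$, and exactly 47104 have inner product 1 [CS].

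Put $\Lambda_k=\{x\in\Lambda:\langle x,v\rangle=k\}$, and let $\pi$ be the orthogonal projection onto $v^\perp$. Place balls of radius 1 at the points of $\Lambda_0$, and balls of radius $\sqrt{15}/2-1<1$ at the points of $\pi\Lambda_1$.

The set $\pi\Lambda_1$ is a translate of $\Lambda_0$, so balls of the same size do not overlap. For $x\in\Lambda_0$ and $y\in\Lambda_1$,
$$|x-\pi y|^2=|x-y|^2-\tfrac14\ge\tfrac{15}4,$$
with equality exactly when $y-x$ is minimal.

We obtain a periodic packing with one ball of each size per period. Large balls touch $93150+47104$ others, and small balls touch $47104$. Restricting to large cubes gives
$$\kappa_{23}\ge\tfrac12(93150+2\cdot47104)=93679 .$$

### 4.2. Dimension 3

Kuperberg and Schramm [KS] removed one ball from the 600-cell packing of $S^3$ and reflected the rest across the layer of its twelve neighbours. Eppstein, Kuperberg and Ziegler [EKZ] used rings of ten reflected copies. We let these rings overlap, following a large disc in a hyperbolic triangulation.

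**Caps as vectors.** Equip $\mathbb R^4\times\mathbb R$ with the form $[(x,a),(y,b)]=\langle x,y\rangle-ab$. Represent the cap of $S^3$ with centre $x$ and radius $\alpha<\pi/2$ by $(x,\cos\alpha)/\sin\alpha$. These are exactly the vectors of square 1 with positive last coordinate.

Two such caps have disjoint interiors if and only if their product is at most $-1$, and equality means tangency. Stereographic projection from an uncovered point turns a finite cap packing into a ball packing in $\mathbb E^3$ with the same contacts.

**The mirrors.** Fix $a\in V$. In the icosahedron of vertices adjacent to $a$, choose $p_1,p_2,p_3$ with no two adjacent or opposite. Then $\langle p_i,p_j\rangle=\frac12$ for $i\ne j$.

In the 600-cell, two vertices with inner product $\frac12$ have exactly three common adjacent vertices, and these form a triangle. Only $a$ is adjacent to all three $p_i$. Indeed, any other such vertex would lie in the icosahedron, and the pentagon around it would contain three pairwise non-adjacent vertices.

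Put $t=\sqrt{4\varphi+3}>3$, and define
$$b_x=(2\varphi x,\ t)\quad(x\in V),\qquad n_i=(tp_i/\varphi,\ \varphi)\quad(i=1,2,3).$$
Direct calculation gives
$$[b_x,b_y]=1-2\varphi^2|x-y|^2,\qquad [b_x,n_i]=t\,(2\langle x,p_i\rangle-\varphi),$$
$$[n_i,n_i]=1,\qquad [n_i,n_j]=-\varphi/2=-\cos(\pi/5)\quad(i\ne j).$$
In particular, $[b_x,b_y]\le-1$ for $x\neq y$, with equality for adjacent vertices.

The reflections $s_i(y)=y-2[y,n_i]n_i$ generate the Coxeter group $W$ with relations $s_i^2=(s_is_j)^5=1$. This group acts simply transitively on the triangles of the hyperbolic triangulation with ten triangles at each vertex. Triangles, edges and vertices correspond to elements $w$, cosets $w\langle s_i\rangle$ and cosets $w\langle s_i,s_j\rangle$, respectively.

**Monotonicity.** Call $y$ *dominant* if $[y,n_i]\le0$ for all $i$. If $s_iw$ is longer than $w$, then $w^{-1}n_i$ is a nonnegative combination of the $n_j$ [H, §5.4]. For dominant $y$, it follows that $s_iwy-wy$ is a nonnegative multiple of $n_i$. Together with $[z,wy]=[y,w^{-1}z]$, this gives:

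> **(∗)** If $y$ and $z$ are dominant, deleting the first or last letter of a reduced word for $w$ does not decrease $[z,wy]$.

Let $V'=V\setminus\{p_1,p_2,p_3\}$. The vectors $b_x$ with $x\in V'$ are dominant. So are the vectors $g_i=s_ib_{p_i}$, because
$$[g_i,n_i]=-t(2-\varphi),\qquad [g_i,n_j]=t(1-\varphi)+t\varphi(2-\varphi)=0\quad(j\ne i).$$
For each of these vectors $y$, every nonzero $[y,n_i]$ is less than $-1$. We draw four conclusions from (∗).

1. For distinct $x,x'\in V'$, we have $[b_x,wb_{x'}]\le[b_x,b_{x'}]\le-1$.

2. Let $y$ be one of these dominant vectors. If a reduced word for $w$ contains a letter $s_i$ that moves $y$, then $[y,wy]\le1-2[y,n_i]^2<-1$. So the stabilizer of $y$ is generated by the $s_i$ that fix it. In particular, the vectors $wg_i$ are indexed by the vertices of the triangulation.

3. If $w\notin\operatorname{Stab}(g_i)$, a reduced word for $w$ contains $s_i$. Hence $[b_x,wg_i]\le[b_x,b_{p_i}]\le-1$ for $x\in V'$.

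4. Let $\{i,j,k\}=\{1,2,3\}$ and $w\notin\operatorname{Stab}(g_j)\operatorname{Stab}(g_i)$. A reduced word for $w$ then has an $s_j$ before an $s_i$, so it contains $s_js_i$ or $s_js_ks_i$ as a consecutive subword. Since $[b_{p_j},s_kb_{p_i}]=[b_{p_j},b_{p_i}]-2t^2(1-\varphi)^2$, both cases give $[g_j,wg_i]\le-1$.

**The packing.** Let $\Delta$ be the disc formed by the triangles whose vertices lie within graph distance $R$ of a fixed vertex of the triangle $1\in W$. Let it have $I$ interior vertices and $M$ boundary vertices.

The vertices at distance $R\geq1$ form an induced cycle, and each of them has one or two adjacent vertices at distance $R-1$. The cycle lengths are $M_1=10$, $M_2=60$ and $M_{R+1}=6M_R-M_{R-1}$. They grow at rate $3+2\sqrt2$, so $M/I\to2+2\sqrt2$.

For each boundary edge of $\Delta$, mark the third vertex of the triangle just outside it. Each boundary vertex is adjacent to at least six consecutive vertices of the next cycle, and only the first and last of these are marked. So the $M$ marked vertices are distinct, pairwise non-adjacent, and outside $\Delta$.

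Take the following vectors:

- all $wb_x$ with $w$ a triangle of $\Delta$ and $x\in V'$;
- the vectors $wg_i$ indexed by the marked vertices.

By conclusions 1–4, distinct vectors in this collection have product at most $-1$. Here conclusion 3 applies because no marked vertex lies on a triangle of $\Delta$. Conclusion 4 applies because no two marked vertices lie on a common triangle.

Each vector in the collection is some $b_x$, with $x\in V$, plus a nonnegative combination of the $n_i$. For a marked vertex, this follows by taking the shortest coset representative, which ends in $s_i$. So all last coordinates are positive, and we have a cap packing.

**Counting.** For $x\in V'$, let $J(x)$ be the set of $i$ such that $x$ is adjacent to $p_i$. For an edge $xy$ within $V'$, let $J(xy)=J(x)\cap J(y)$. The stabilizer of $b_x$, or of the pair $\{b_x,b_y\}$, is generated by the $s_i$ with $i$ in the corresponding set $J$.

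There are 117 vertices and 684 edges within $V'$. The vertices adjacent to $p_i$ span an icosahedron with 30 edges. Two of these icosahedra share a triangle, and all three share only $a$. This gives the following counts for each fixed set $J$.

| Size of $J$ | Vertices of $V'$ | Edges within $V'$ | Copies in the packing |
|---|---|---|---|
| 0 | 89 | 603 | one per triangle of $\Delta$ |
| 1 | 7 | 24 | one per edge of $\Delta$ of type $J$ |
| 2 | 2 | 3 | one per vertex of $\Delta$ of type $J$ |
| 3 | 1 | 0 | one in total |

The marked vertex across a boundary edge $w\langle s_i\rangle$, with $w$ in $\Delta$, carries the cap $ws_ig_i=wb_{p_i}$. It touches the twelve caps $wb_x$ with $x$ adjacent to $p_i$.

By Euler's formula, $\Delta$ has $f=2I+M-2$ triangles, $e=3I+2M-3$ edges and $v=I+M$ vertices. The number of caps is therefore
$$89f+7e+2v+1+M=201I+106M+O(1),$$
and the number of tangent pairs is at least
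$$603f+24e+3v+12M=1281I+666M+O(1).$$

Letting $R\to\infty$ gives
$$\kappa_3\ge2\cdot\frac{1281+666(2+2\sqrt2)}{201+106(2+2\sqrt2)}=\frac{5226+2664\sqrt2}{413+212\sqrt2}.\qquad∎$$

## 5. What remains open

The norm in Theorem 2 is not Euclidean, so this paper does not decide whether $\delta(\mathbb E^3)$ is 6, 7 or 8. It also does not determine the exact value of $\delta(\mathbb E^4)$, or whether Talata's inequality fails in every dimension $d\ge5$.
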